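\documentclass[a4paper]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand \R{\mathbb R}
\newcommand \C{\mathbb C}
\newcommand \g{\mathfrak g}
\newcommand \h{\mathfrak h}
\newcommand \so{\mathfrak{so}}
\newcommand \Spin{\mathrm{Spin}}
\newcommand \Hom{\mathrm{Hom}}
\newcommand \Ker{\mathrm{Ker}\,}
\newcommand \la{\lambda}
\newcommand \Om{\Omega}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Curvature constancy, the Ferus bound and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
The curvature constancy of a Riemannian manifold consists of the vectors on which its curvature tensor agrees with that of the unit sphere. Suppose it has constant dimension $\nu$, codimension $q>0$ and complete leaves. Ferus proved that $\nu\le\rho(q)-1$, where $\rho$ is the Radon--Hurwitz function. We show that this bound is not sharp for infinitely many $q$: if $q=2^{4k+3}$, equality holds only for $k=1$, and then the manifold is locally isometric to $E_8/\Spin(15)$. The foliation is not assumed to be Riemannian. We also show that all the pairs $(\nu,q)$ allowed by the bound do occur, outside four sparse sequences.
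\end{abstract}

\section{Introduction}
\label{intro}

For a Riemannian manifold $M^n$ with curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, put
$$
R^0(X,Y)Z=R(X,Y)Z-\<Y,Z\>X+\<X,Z\>Y.
$$

\begin{definition}
The {\it curvature constancy}, or {\it $1$-nullity}, of $M^n$ at a point $p$ is the subspace $N_p=\{X\in T_pM: R^0(X,\cdot\,)=0\}$. The minimum of $\dim N_p$ is called the {\it index of constancy}.
\end{definition}

This notion goes back to Chern and Kuiper \cite{CK}, \^Otsuki \cite{Ot} and Gray \cite{Gr}. On the open set where $\dim N_p$ is minimal, $N$ is tangent to a totally geodesic foliation with leaves of curvature $1$, and the leaves are complete if $M^n$ is complete \cite{Fe,Ma}. So that set consists of manifolds of the following kind, unless $M^n$ has constant curvature $1$ or has index zero.

\begin{definition}
Let $\nu,q\ge1$. A connected Riemannian manifold of dimension $\nu+q$ is a {\it $(\nu,q)$-manifold} if $\dim N_p=\nu$ at every point and the leaves of $N$ are complete.
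\end{definition}

In 1970 Ferus \cite{Fe} proved that every $(\nu,q)$-manifold satisfies
\begin{equation}\label{ferus}
\nu\le\rho(q)-1,
\end{equation}
where $\rho(2^{4a+b}c)=8a+2^b$ for $c$ odd and $0\le b\le3$. Equivalently, $q$ is a multiple of $\delta(\nu)$, where $\delta(0),\dots,\delta(7)$ are $1,2,4,4,8,8,8,8$ and $\delta(\nu+8)=16\,\delta(\nu)$.

\medskip
\noindent
{\bf Problem.} {\it Is the bound \eqref{ferus} sharp, and which manifolds attain it?}
\medskip

Gray \cite{Gr} expected a nontrivial curvature constancy to force constant curvature. Sasakian and $3$-Sasakian manifolds show that it does not. The closest earlier work is that of Moroianu and Semmelmann \cite[Theorem 3.7]{MS}, who classified the Riemannian submersions whose vertical distribution lies in the curvature constancy; see also \cite{BGRV}. The largest fibre dimension in their list is $15$. It occurs for an invariant metric on the $143$-dimensional space $E_8/\Spin(15)$, and we always equip that space with this metric. In general the foliation $N$ need not be Riemannian, and their method, which relies on the holonomy of the base, does not apply. Results for small codimension can be found in \cite{GG}. For the relative nullity of submanifolds of spheres, the sharpness question was raised in \cite{IKM}.

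We prove that \eqref{ferus} is not sharp, and that the $E_8$ example is the only exception in an infinite series.

\begin{theorem}\label{th1}
Let $M$ be a $(\nu,q)$-manifold with $q=2^{4k+3}$ and $\nu=\rho(q)-1=8k+7$, $k\ge0$. Then $k=1$ and $M$ is locally isometric to $E_8/\Spin(15)$.
\end{theorem}

\begin{corollary}
Let $M^n$ be a complete connected Riemannian manifold of dimension $n=2^{4k+3}+8k+7$ with index of constancy at least $8k+7$. Then either $M^n$ has constant curvature $1$, or $n=143$ and the universal cover of $M^n$ is isometric to $E_8/\Spin(15)$.
\end{corollary}

In the other direction, \eqref{ferus} is nearly always the only restriction.

\begin{theorem}\label{th2}
Let $q$ be a multiple of $\delta(\nu)$. A $(\nu,q)$-manifold exists if $q>\delta(\nu)$, or $\nu\equiv0,1,2,4\pmod 8$, or $\nu\in\{3,5,11,15\}$.
\end{theorem}

The four sporadic cases in Theorem~\ref{th2} come from \cite{MS}. The other examples have complete leaves, but are not claimed to be complete.

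Our answer to the Problem is not exhaustive. We do not decide the pairs $(\nu,\delta(\nu))$ with $\nu\equiv3,5,6\pmod8$ and $\nu\ne3,5,11$. Among the cases of equality in \eqref{ferus}, this leaves open only $q=2^{4k+2}$, $k\ge2$. For every other even $q$, the bound is attained if and only if $q$ is not of the form $2^{4k+3}$ with $k\ne1$.

The main observation is that $R^0$ can be regarded as a $4$-form on a space of dimension $2q$, and that the second Bianchi identity makes this form invariant under a large Lie algebra. In Section~\ref{sec:2} we pass to the local space of leaves, deduce Theorem~\ref{th1} from three Propositions, and prove Theorem~\ref{th2}. Proposition~\ref{p1} produces a Clifford structure, Proposition~\ref{p2} shows that it is parallel, and Proposition~\ref{p3} determines its curvature. They are proved in Sections~\ref{sec:3}, \ref{sec:4} and \ref{sec:5}.

\section{The space of leaves. Proof of the Theorems}
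\label{sec:2}

We begin with a reformulation of the standard theory of the nullity foliation.

\begin{lemma}\label{l1}
Let $p$ be a point of a $(\nu,q)$-manifold $M$, $\nu\ge2$. There exist a $q$-dimensional disc $\Sigma$, a Euclidean bundle $V\to\Sigma$ of rank $\nu+q+1$ with a metric connection $\nabla$, and a subbundle $E$ of rank $\nu+1$ such that:
\begin{itemize}
\item[(a)] the curvature $R^V$ annihilates $E$ and is nowhere zero;
\item[(b)] for every nonzero $x\in E$, the map $\Phi_x:b\mapsto\nabla_bx \bmod E$ is an isomorphism from the tangent space of $\Sigma$ to the fibre of $V/E$;
\item[(c)] the unit sphere bundle of $E$, with the metric $\|\nabla x\|^2$, has a local isometry to $M$ whose image contains $p$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\mathcal V=TM\oplus\R s$, with $s$ a unit section, consider the metric connection $\tilde\nabla_Xs=X$, $\tilde\nabla_XY=\nabla_XY-\<X,Y\>s$. Its curvature is $R^0$ on $TM$ and zero on $s$. So it annihilates $\mathcal E=N\oplus\R s$, and it vanishes if one of its arguments lies in $N$. The subbundle $\mathcal E$ is parallel along the leaves.

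Take a small disc $\Sigma$ through $p$ transversal to $N$, and let $V,E$ be the restrictions of $\mathcal V,\mathcal E$ to $\Sigma$. The leaves are complete and have curvature $1$. Therefore $F(\cos t\,s+\sin t\,X)=\exp(tX)$, for unit $X\in N$, defines a smooth map from the unit sphere bundle of $E$ to $M$, which takes each fibre onto a leaf by a Riemannian covering. It is a local diffeomorphism, since its transversal differential is invertible at $s$ and is carried along the fibres by the linear holonomy of the foliation.

The fibres are simply connected, and the curvature of $F^*\mathcal V$ vanishes on contraction with a vertical vector. Hence $F^*\mathcal V$ and its connection are pulled back from $V$. Under this identification $F^*\mathcal E$ is the pull-back of $E$, and $F^*s$ is the tautological section $x$. The formula $\tilde\nabla_Xs=X$ becomes $dF=\nabla x$, which gives (b) and (c).
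\end{proof}

From now on $B$ denotes the tangent space of $\Sigma$, and $H=V/E$. We also view $\Phi$ as a $1$-form with values in $\Hom(E,H)$, so that $\Phi(b)x=\Phi_xb$. By (a), the formula
$$
\Om(b,b',h,h')=\<R^V(b,b')h,h'\>
$$
defines a nowhere vanishing section of $\Lambda^2B^*\otimes\Lambda^2H^*$.

A choice of a complement to $E$, not necessarily orthogonal, identifies $V$ with $E\oplus H$. It gives connections on $E$ and $H$, with curvatures $R^E$ and $R^H$, and a $1$-form $\Psi$ with values in $\Hom(H,E)$. If the complement is replaced by $\{h+\sigma h\}$, where $\sigma:H\to E$, the two connections change by
\begin{equation}\label{gauge}
\nabla^E\mapsto\nabla^E-\sigma\Phi,\qquad\nabla^H\mapsto\nabla^H+\Phi\sigma .
\end{equation}
For every complement, (a) gives
\begin{equation}\label{str}
d^\nabla\Phi=0,\qquad R^E+\Psi\wedge\Phi=0,
\end{equation}
and the block of $R^V$ acting from $H$ to $H$ is $R^H+\Phi\wedge\Psi$. The Bianchi identity for $R^V$ splits into $d^\nabla\Om=0$ and
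\begin{equation}\label{bianchi}
\sum_{\mathrm{cycl}}\Om(b_1,b_2,\Phi_xb_3,h)=0\qquad\text{for all }x\in E,\ h\in H.
\end{equation}

Throughout the proof of Theorem~\ref{th1} we put
$$
q=2^{4k+3},\qquad d=\nu+1=8k+8,\qquad m=4k+5,\qquad W=B\oplus H.
$$
We regard $\Om$ as a $4$-form on $W$, and extend $\Phi_x$ and $\Phi_x^{-1}$ by zero to endomorphisms of $W$. Let $\g$ be the Lie algebra generated by all the $\Phi_x$ and $\Phi_x^{-1}$, $x\ne0$. It contains the operator $Z=\frac12[\Phi_x,\Phi_x^{-1}]$, which equals $\frac12$ on $H$ and $-\frac12$ on $B$. So $\g=\g_{-1}\oplus\g_0\oplus\g_1$ is graded by the eigenvalues of $\mathrm{ad}\,Z$.

\begin{proposition}\label{p1}
We have $k\ge1$. At every point, $\g\otimes\C=\so(2m,\C)$, the space $W\otimes\C$ is a half-spin module, and $\Om$ is $\g$-invariant. Moreover, there are a positive definite quadratic form $Q$ on $E$ and a linear map $x\mapsto\bar\Phi_x\in\Hom(H,B)$ such that
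$$
\bar\Phi_x\Phi_x=Q(x)\,\mathrm{Id},\qquad\g_1=\{\Phi_x:x\in E\},\qquad\g_0=\so(E,Q)\oplus\R Z.
$$
\end{proposition}

Thus $\Phi$ is the Clifford multiplication between the two real half-spin modules $B$ and $H$ of $\Spin(d)$. At this stage $Q$ has no relation to the metric of $V$. Since $\det\Phi_x$ is a multiple of $Q(x)^{q/2}$, the form $Q$ can be chosen smoothly. For a $Q$-orthonormal frame $e_0,\dots,e_\nu$, the operators $\Phi_{e_0}^{-1}\Phi_{e_i}$ make $T\Sigma$ a bundle of irreducible Clifford modules. So, after shrinking $\Sigma$, there are frames of $E$, $T\Sigma$ and $H$ in which $\Phi$ and $Q$ are constant and have a fixed normal form. We call them {\it standard frames}.

\begin{proposition}\label{p2}
There are a complement to $E$ and a torsion-free connection on $\Sigma$ for which $\Phi$ is parallel. In standard frames the connections on $E$, $T\Sigma$ and $H$ are given by one $\so(d)$-valued $1$-form, up to scalar $1$-forms.
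\end{proposition}

\begin{proposition}\label{p3}
We have $k=1$, and the triple $(V,\nabla,E)$ with its metric is unique up to a local isomorphism.
\end{proposition}

Before proving the Theorems we recall four homogeneous examples from \cite[Theorem 3.7]{MS}. They are sphere bundles or projective bundles over
$$
\C P^2,\qquad\C P^4,\qquad E_7/\Spin(12)\mathrm{SU}(2),\qquad E_8/\Spin^+(16),
$$
and their fibres have dimension $\nu=3,5,11,15$ and are tangent to the curvature constancy. The base has dimension $\delta(\nu)$. The curvature is not constant, as the groups $\mathrm{SU}(3)$, $\mathrm{SU}(5)$, $E_7$, $E_8$ do not act transitively on spheres of dimension $7,13,75,143$. By \eqref{ferus} the constancy then has dimension exactly $\nu$. So these are $(\nu,\delta(\nu))$-manifolds.

\begin{proof}[Proof of Theorem~\ref{th1} and the Corollary]
Proposition~\ref{p3} gives $k=1$. It applies both to $M$ and to $E_8/\Spin(15)$, so the two are locally isometric by Lemma~\ref{l1}(c).

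Now let $M^n$ be as in the Corollary, not of constant curvature $1$, and let $\nu'\ge8k+7$ be its index. The positive number $n-\nu'\le2^{4k+3}$ is a multiple of $\delta(\nu')\ge2^{4k+3}$. So $\nu'=8k+7$, and Theorem~\ref{th1} applies to the open set $U$ on which $\dim N_p=\nu'$. At every point of $U$, and hence of its closure, the curvature tensor is isometric to that of $E_8/\Spin(15)$. Therefore $U$ is closed and $U=M^n$. A complete manifold locally isometric to a simply connected homogeneous space is covered by that space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The sporadic cases are treated above. For the others, suppose we are given $q\times q$ matrices $\Phi_x$, linear in $x\in\R^{\nu+1}$ and invertible for $x\ne0$, and symmetric matrices $A_1,\dots,A_r$ such that
\begin{itemize}
\item[(i)] all the matrices $A_a\Phi_x$ are symmetric;
\item[(ii)] if $\sum_aA_ab\wedge A_ab'=0$ for all $b'$, then $b=0$.
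\end{itemize}
The map
$$
(x,b)\mapsto\bigl(x,\ \Phi_xb,\ \tfrac12\<A_1b,\Phi_xb\>,\dots,\tfrac12\<A_rb,\Phi_xb\>\bigr),\qquad x\ne0,
$$
parametrizes a cone in $\R^{\nu+1}\oplus\R^q\oplus\R^r$. By (i), its tangent space consists of the vectors with components $y$, $\Phi_yb+h$ and $\frac12\<A_ab,\Phi_yb\>+\<A_ab,h\>$, where $y\in\R^{\nu+1}$ and $h\in\R^q$. This space does not depend on $x$. Hence the link of the cone is foliated by the great $\nu$-spheres $b=\mathrm{const}$, which lie in the kernel of its second fundamental form, and so in $N$.

Along the sphere $b=0$ the shape operators on $\R^q$ are $A_a\Phi_x^{-1}$. The Gauss equation and (ii) give $\dim N=\nu$ there. By semicontinuity and compactness this holds for all small $b$, and we get a $(\nu,q)$-manifold.

Let $\varphi_x$, $x\in\R^{\nu+1}$, be a linear family of matrices of order $\delta=\delta(\nu)$ with $\varphi_x^t\varphi_x=\|x\|^2I$. If $q=(r+1)\delta$ with $r\ge1$, take $\Phi_x=\mathrm{diag}(\varphi_x,\dots,\varphi_x,\varphi_x^t)$. Let $A_a$ interchange the $a$-th and the last summand $\R^\delta$ and vanish on the others. Then (i) holds. In (ii), let $b'$ run over the $a$-th summand. We find that $A_ab\wedge u=0$ for all $u$ in the last summand. As $\delta\ge2$, this gives $A_ab=0$ for every $a$, so $b=0$.

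If $q=\delta(\nu)$ and $\nu\equiv0,1,2,4\pmod8$, then $q=2\delta(\nu-1)$. With a family $\varphi_y$, $y\in\R^\nu$, of order $\delta(\nu-1)$, take $r=1$, $A_1=I$ and
$\Phi_{(y,t)}=\left(\begin{smallmatrix}tI&\varphi_y^t\\ \varphi_y&-tI\end{smallmatrix}\right)$.
\end{proof}

\section{Proof of Proposition~\ref{p1}}
\label{sec:3}

We work at one point. We first show that $\Om$ is invariant, then identify $\g$, and finally study the invariant $4$-forms on a half-spin module.

The first Lemma is related to the fact that symmetric tensors compatible with a curvature tensor form a Jordan algebra \cite{MM}. Here no symmetry is assumed.

\begin{lemma}\label{l2}
A form in $\Lambda^rB^*\otimes\Lambda^rH^*\subset\Lambda^{2r}W^*$ annihilated by all the $\Phi_x$ is $\g$-invariant. In particular, $\Om$ is $\g$-invariant.
\end{lemma}

\begin{proof}
The operators $\Phi_x,2Z,\Phi_x^{-1}$ form an $\mathfrak{sl}_2$-triple. The form is a highest weight vector of weight zero in a finite-dimensional module, so $\Phi_x^{-1}$ annihilates it too. Equation \eqref{bianchi} says precisely that $\Phi_x\cdot\Om=0$.
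\end{proof}

We use the theorems of Adams \cite{Ad} and Adams, Lax and Phillips \cite{ALP}. A real linear space of matrices of order $n$, all of whose nonzero elements are invertible, has dimension at most
\begin{itemize}
\item $\rho(n)$, for real matrices;
\item $\rho(n/2)+1$, for real symmetric matrices and $n$ even;
\item $2a+2$, for complex matrices and $n=2^ac$ with $c$ odd.
\end{itemize}

A nonzero $\g$-submodule of $W$ has the form $B'\oplus H'$, and every $\Phi_x$, $x\ne0$, maps $B'$ isomorphically to $H'$. So $\rho(\dim B')\ge d$, which forces $B'=B$. Thus $W$ is irreducible. If it had an invariant complex structure, the $\Phi_x$ would be complex matrices of order $2^{4k+2}$, and we would get $d\le8k+6$. Therefore $W\otimes\C$ is irreducible as well.

It follows that $\g$ is reductive, and since it is generated by copies of $\mathfrak{sl}_2$, it is semisimple. As $\g_{\pm1}$ generate $\g$, the element $Z$ has a nonzero component in every simple ideal of $\g\otimes\C$. If there were several ideals, $W\otimes\C$ would be a tensor product, and $Z$ would have at least three eigenvalues on it. So $\g\otimes\C$ is simple.

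The irreducible modules of a complex simple Lie algebra on which a grading element $Z$ has exactly two eigenvalues are known \cite{Sa}, \cite[\S1.3]{De}. Up to isomorphism, they are:
\begin{itemize}
\item[(1)] the standard modules of $\mathfrak{sl}$, $\so$ and $\mathfrak{sp}$;
\item[(2)] the modules $\Lambda^j\C^{l+1}$ of $\mathfrak{sl}(l+1)$, with $\g_1=\C^l$ acting as the exterior multiplication $\Lambda^{j-1}\C^l\to\Lambda^j\C^l$, or its dual;
\item[(3)] the spin or half-spin modules of $\so(n)$, with $\g_1=\C^{n-2}$ acting by Clifford multiplication.
\end{itemize}
Case (2) is impossible, as $\g_1$ contains an isomorphism $B\to H$ and $\dim B>1$. In case (1), the existence of a nonzero invariant $4$-form on a space of dimension at least $16$ leaves only $\mathfrak{sp}$. Then $W$ carries a real invariant symplectic form $\omega$. The bilinear forms $\omega(b,\Phi_xb')$ on $B$ are symmetric and nondegenerate, so $d\le\rho(q/2)+1=8k+5$, a contradiction.

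In case (3), we have $2^{[(n-1)/2]}=2q=2^{4k+4}$ and $n-2\ge d$. Hence $n=8k+10=2m$, and the $\Phi_x$ fill $\g_1$. The Clifford relation $\bar\Phi_x\Phi_x=Q(x)\,\mathrm{Id}$ holds with a nondegenerate complex quadratic form $Q$. The polynomial $\det\Phi_x$ is real, is proportional to $Q(x)^{q/2}$, and does not vanish for real $x\ne0$. So we can take $Q$ real and positive definite, and then $\bar\Phi$ is real. This proves everything except the inequality $k\ge1$, which follows from Lemma~\ref{l4} below.

\medskip

Let $S^\pm$ be the half-spin modules of $\so(2m,\C)$, where $m\equiv1\pmod4$. We recall some standard facts \cite[Lecture 20]{FH}. The modules $S^\pm$ are dual to each other and not isomorphic. Their weights are the vectors $(\pm\frac12,\dots,\pm\frac12)$, each of multiplicity one. Two weights belong to the same module if and only if they agree in an odd number of coordinates. The tensor product of two half-spin modules is a multiplicity-free sum of modules $\Lambda^j\C^{2m}$, $0\le j\le m$, with one half of $\Lambda^m$ taken for $j=m$. The projection $S^\pm\otimes S^\pm\to\C^{2m}$ is symmetric.

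Let $A$ be an invariant $4$-linear form on $S_1\times S_2\times S_3\times S_4$, where $S_i\in\{S^+,S^-\}$. It can be nonzero on weight vectors $v_1,\dots,v_4$ only if their weights add up to zero. Then, in each coordinate, the weight of $v_1$ agrees with that of exactly one of $v_2,v_3,v_4$. Let $a_i$ be the number of coordinates in which it agrees with that of $v_i$. We call $(a_2,a_3,a_4)$ the {\it type} of the quadruple; note that $a_2+a_3+a_4=m$. The Weyl group is transitive on the quadruples of weights of a given type, so it makes sense to say that $A$ {\it vanishes at a type}. A type is {\it interior} if $a_2,a_3,a_4\ge3$.

For $i=2,3,4$, let $A^i_j$ be the form obtained by projecting both $S_1\otimes S_i$ and the product of the other two factors to $\Lambda^j$, and pairing the results. For a fixed $i$, the nonzero $A^i_j$ are a basis of the invariant forms, by Schur's Lemma. The largest $j$ occurring in the expansion of $A$ in this basis is the {\it $i$-degree} of $A$.

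\begin{lemma}\label{l3}
A nonzero invariant form of $i$-degree $j$ vanishes at all the types with $a_i>j$, and at no type with $a_i=j$.
\end{lemma}

\begin{proof}
It suffices to consider $A^i_j$. The weight of $v_1\otimes v_i$ has $a_i$ entries equal to $\pm1$, and its other entries are zero. For $a_i>j$ this is not a weight of $\Lambda^j$. For $a_i=j$ it is an extremal weight, so its multiplicity is one. The projection of $v_1\otimes v_i$ to $\Lambda^j$ is then nonzero. Indeed, the Clifford product of $j$ isotropic basis vectors which reverses the $j$ common coordinates takes $v_i$ to a nonzero vector of weight opposite to that of $v_1$. The same applies to the other pair, and the two projections have opposite extremal weights.
\end{proof}

\begin{lemma}\label{l4}
A nonzero invariant alternating $4$-form on a half-spin module is nonzero at some interior type. In particular, it can exist only for $m\ge9$.
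\end{lemma}

\begin{proof}
Here all the $a_i$ are odd. Suppose that the form vanishes at all the interior types. Subtract a multiple of $A^3_1$ to make it vanish at $(m-4,1,3)$, and then a multiple of $A^4_1$ to make it vanish at $(m-2,1,1)$. The second step does not affect the first. By Lemma~\ref{l3}, the remainder still vanishes at the interior types, and either it is zero or its $2$-degree is some $j\le m-6$. If $j\ge3$, it is nonzero at the interior type $(j,3,m-j-3)$, which is impossible.

So our form is a linear combination of $A^2_1,A^3_1,A^4_1$. Each of these is symmetric in a pair of arguments, and hence has zero alternation. The form is therefore zero.
\end{proof}

\section{Proof of Proposition~\ref{p2}}
\label{sec:4}

There are three steps. We choose the complement so that the connection on $E$ preserves $Q$. We then encode the failure of $\Phi$ to be parallel in a tensor $t\in\Lambda^2W^*\otimes W$, and show that $t$ is built from half-spin modules. Finally, the equation $d^\nabla\Om=0$ reduces $t$ to terms that can be absorbed into the connections. We complexify when necessary without changing the notation.

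\begin{lemma}\label{l5}
There is a complement to $E$ for which $\nabla^E$ preserves $Q$.
\end{lemma}

\begin{proof}
Start with any complement. In standard frames, let $\alpha$ and $\beta$ be the connection forms of $E$ and $H$, and let $\theta$ be the coframe of $\Sigma$. The equation $d^\nabla\Phi=0$ reads
$$
\Phi_x\,d\theta(b,b')+\beta(b)\Phi_xb'-\beta(b')\Phi_xb+\Phi_{\alpha(b')x}b-\Phi_{\alpha(b)x}b'=0.
$$
Take a complex $x\ne0$ with $Q(x)=0$, and $b,b'$ in $\Ker\Phi_x$, which has dimension $q/2$. Apply $\bar\Phi_x$ and use $\bar\Phi_x\Phi_y+\bar\Phi_y\Phi_x=2Q(x,y)\,\mathrm{Id}$. We get $Q(x,\alpha(b')x)\,b=Q(x,\alpha(b)x)\,b'$. So $Q(x,\alpha(b)x)=0$ for all $b\in\Ker\Phi_x$, and in particular for $b=\bar\Phi_xh$.

Thus the cubic polynomial $Q(x,\alpha(\bar\Phi_xh)x)$ in $x$ is divisible by $Q(x)$. It equals $Q(x)\,Q(x,\sigma h)$ for a unique linear map $\sigma:H\to E$, which is real and depends smoothly on the point. Substituting $h=\Phi_xb$ we find $Q(x,\alpha(b)x-\sigma\Phi_xb)=0$. The claim follows from \eqref{gauge}.
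\end{proof}

Fix this complement. Through the half-spin representations, $\nabla^E$ induces connections on $T\Sigma$ and $H$. We denote all three by $D^0$; the tensor $\Phi$ is $D^0$-parallel. Let $\tau$ be the torsion of $D^0$ on $\Sigma$, write $\nabla^H=D^0+\gamma$, and define $t\in\Lambda^2W^*\otimes W$ by
$$
t(b,b')=\tau(b,b'),\qquad t(b,h)=-\gamma(b)h,\qquad t(h,h')=0.
$$
The equation $d^\nabla\Phi=0$ becomes
$$
\Phi_x\tau(b,b')+\gamma(b)\Phi_xb'-\gamma(b')\Phi_xb=0,
$$
that is, $\Phi_x\cdot t=0$. Also $Z\cdot t=\frac12t$.

Choose the Cartan subalgebra so that $Z$ gives the first coordinate of the weights and $\so(d)$ gives the others. In an irreducible module, the vectors annihilated by $\g_1$ form the top eigenspace of $Z$. So $t$ lies in a sum of irreducible submodules whose highest weights have first coordinate $\frac12$. These are half-spin modules. All of them are isomorphic to $W^*$, because the weights of $\Lambda^2W^*\otimes W$ are congruent to those of $W^*$ modulo the root lattice. The top eigenspace of $Z$ in $W^*$ is $B^*$. Hence, for a basis $\la_i$ of $B^*$,
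\begin{equation}\label{t}
t=\sum_iT^{(i)}(\la_i),\qquad T^{(i)}\in\Hom_\g(W^*,\Lambda^2W^*\otimes W).
\end{equation}

Two such homomorphisms are always present. Let $X_a$ and $X^a$ be bases of $\g$ dual with respect to the Killing form, and put
\begin{align*}
T_0(\la)(w,w')&=\la(w)w'-\la(w')w,\\
T_2(\la)(w,w')&=\sum_a\bigl(\la(X_aw)X^aw'-\la(X_aw')X^aw\bigr).
\end{align*}
We regard any $T\in\Hom_\g(W^*,\Lambda^2W^*\otimes W)$ as the invariant form $\eta(T(\la)(w,w'))$ in the arguments $(\la,w,w',\eta)$. In its types, $a_2$ and $a_3$ are even and $a_4$ is odd.

\begin{lemma}\label{l6}
If $T$ vanishes at all the interior types, it is a linear combination of $T_0$ and $T_2$.
\end{lemma}

\begin{proof}
Consider the forms $A^2_2$, $A^3_2$, $A^2_0$, $A^3_0$ and the types
$$
(2,4,m-6),\qquad(2,2,m-4),\qquad(0,2,m-2),\qquad(0,0,m).
$$
By Lemma~\ref{l3}, each of the four forms is nonzero at the corresponding type, and vanishes at the preceding ones and at the interior types. Subtract from $T$ a combination of them so that the remainder vanishes at these four types. The remainder is zero or has $4$-degree $j\le m-8$. If $j\ge3$, it is nonzero at the interior type $(4,m-j-4,j)$, which is impossible.

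So $T$ is a combination of the four forms and $A^4_1$. Alternate in $w,w'$. The form $A^4_1$ disappears, and the others give multiples of $T_0$ and $T_2$.
\end{proof}

For $u\in\Lambda^2W^*\otimes W$, let $\partial_u$ be the derivation of degree one of $\Lambda W^*$ given on $W^*$ by $\partial_u\eta=\eta\circ u$. Forms on $\Sigma$ with values in $\Lambda H^*$ are sections of $\Lambda W^*$, and on them
$$
d^\nabla=\sum_i\theta^i\wedge D^0_i+\partial_t.
$$
In standard frames, the $\g$-invariant $4$-forms with constant coefficients are $D^0$-parallel. So at a given point the equation $d^\nabla\Om=0$ takes the form
$$
\sum_i\bigl(\partial_{T^{(i)}(\la_i)}\Om+\la_i\wedge\Om^{(i)}\bigr)=0,
$$
where the $\Om^{(i)}$ are invariant $4$-forms. The evaluation map from $\Hom_\g(W^*,\Lambda^5W^*)\otimes W^*$ to $\Lambda^5W^*$ is injective. Therefore every pair $(T,\Om')=(T^{(i)},\Om^{(i)})$ satisfies
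\begin{equation}\label{syz}
\partial_{T(\la)}\Om+\la\wedge\Om'=0\qquad\text{for all }\la\in W^*.
\end{equation}

\begin{lemma}\label{l7}
If $T$ satisfies \eqref{syz}, it vanishes at all the interior types.
\end{lemma}

\begin{proof}
Suppose $T$ is nonzero at an interior type $(a,b,c)$. By Lemma~\ref{l4}, $\Om$ is nonzero at an interior type $(p_3,p_4,p_5)$. All six numbers are at least $3$, and each triple has sum $m$. So there is a matrix of positive integers
$$
\begin{pmatrix}n_{13}&n_{14}&n_{15}\\ n_{23}&n_{24}&n_{25}\\ n_{45}&n_{35}&n_{34}\end{pmatrix}
$$
with row sums $a,b,c$ and column sums $p_3,p_4,p_5$. Label the $m$ coordinates by the pairs $\{i,j\}\subset\{1,\dots,5\}$ other than $\{1,2\}$, using the label $\{i,j\}$ exactly $n_{ij}$ times.

Take a weight vector $\la\in W^*$. For $i=1,\dots,5$, let $w_i$ be a weight vector whose weight agrees with that of $\la$ exactly in the coordinates whose label contains $i$. The numbers of such coordinates are
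$$
a,\quad b,\quad p_3+c-2n_{45},\quad p_4+c-2n_{35},\quad p_5+c-2n_{34}.
$$
They are positive and even. Hence $w_i\in W$ and $\la(w_i)=0$.

Evaluate \eqref{syz} on $w_1,\dots,w_5$. The term $\la\wedge\Om'$ gives zero. For $\{i,j\}\ne\{1,2\}$, the weight of $T(\la)(w_i,w_j)$ has an entry $\pm\frac32$ in a coordinate labelled $\{i,j\}$, so this vector is zero. We are left with
$$
\Om(u,w_3,w_4,w_5)=0,\qquad u=T(\la)(w_1,w_2).
$$
But $u\ne0$, since $T$ is nonzero at $(a,b,c)$. The weights of $u,w_3,w_4,w_5$ add up to zero. Those of $u$ and $w_3$ agree exactly where those of $w_4$ and $w_5$ do, that is, in the coordinates labelled $\{1,3\}$, $\{2,3\}$ and $\{4,5\}$. There are $p_3$ of them. The same holds with $w_4$ or $w_5$ in place of $w_3$, so the quadruple has type $(p_3,p_4,p_5)$. This contradicts the choice of that type.
\end{proof}

By \eqref{t} and Lemmas~\ref{l6} and \ref{l7}, we have $t=T_0(\mu)+T_2(\la)$ for some $1$-forms $\mu,\la$ on $\Sigma$. They can be taken real and smooth, as this is a linear equation with constant real coefficients.

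Put $K_w=\sum_a\la(X_aw)X^a$. Since $\la$ vanishes on $H$, we have $K_b\in\g_0$ for $b\in B$ and $K_h\in\g_1$ for $h\in H$. Write $K_h=\Phi_{\sigma h}$. Then
\begin{align*}
\tau(b,b')&=(\mu(b)+K_b)b'-(\mu(b')+K_{b'})b,\\
\gamma(b)h&=-(\mu(b)+K_b)h+\Phi(b)\sigma h .
\end{align*}
Define $D_b=D^0_b-\mu(b)-K_b$ on $T\Sigma$ and on $H$, and $D_b=D^0_b-\mathrm{ad}\,K_b$ on $E\cong\g_1$. The tensor $\Phi$ is $D$-parallel, and by the first equation $D$ has no torsion. By the second equation and \eqref{gauge}, changing the complement by $-\sigma$ turns $\nabla^H$ into $D$.

It remains to see that the new connection on $E$ is also $D$. Denote the difference by $\varepsilon$. Both connections satisfy $d^\nabla\Phi=0$, so
$$
\Phi_{\varepsilon(b')x}b=\Phi_{\varepsilon(b)x}b'\qquad\text{for all }x,b,b'.
$$
As $k\ge1$, we have $q>d$. So for a given $x$ there is $b\ne0$ with $\varepsilon(b)x=0$. Then $\Phi_{\varepsilon(b')x}b=0$, which gives $\varepsilon(b')x=0$ for all $b'$. This proves Proposition~\ref{p2}.

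\section{Proof of Proposition~\ref{p3}}
\label{sec:5}

We use the complement and the connection $D$ of Proposition~\ref{p2}. We first exclude $k\ge2$ by averaging the curvature equation, and then solve that equation for $k=1$.

\begin{lemma}\label{l8}
We have $k=1$.
\end{lemma}

\begin{proof}
The operators $R^V(b,b')$ take values in $E^\perp$. Let $G:H^*\to H$ be the inverse of the metric which $H=V/E$ receives from $E^\perp$. Then, for all $\eta\in H^*$,
\begin{equation}\label{avg}
\Om(b,b',h,G\eta)=\eta\bigl(R^H(b,b')h+\Phi(b)\Psi(b')h-\Phi(b')\Psi(b)h\bigr),
\end{equation}
and $R^H$ takes values in $\R\oplus\so(d)$. Fix a point. The tensors $\Om$ and $\Phi$ are $\Spin(d)$-invariant, so \eqref{avg} remains true if $G$, $R^H$ and $\Psi$ are replaced by their averages over $\Spin(d)$. The average of $G$ is positive definite, hence invertible.

Suppose $k\ge2$, so that $m\ge13$. By Lemma~\ref{l4}, $\Om$ is nonzero at an interior type. One of its entries is at least $5$, and as $\Om$ is alternating, we may assume that $a_2\ge5$. Choose a quadruple $b,b',h,h'$ of weight vectors of this type with $b,b'\in B$ and $h,h'\in H$.

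Among the coordinates corresponding to $\so(d)$, the weights of $b$ and $b'$ agree in at least four. The weight of $h$ agrees with each of them in at least three. But the weights of $\R\oplus\so(d)$ have at most two nonzero entries, and those of $E$ have one. So the averaged tensors satisfy $R^H(b,b')=0$ and $\Psi(b)h=\Psi(b')h=0$. Now \eqref{avg} gives $\Om(b,b',h,h')=0$, a contradiction.
\end{proof}

From now on $d=16$ and $q=128$. Let $\h\subset\so(B)$ be the image of $\so(16)$, with $B$ given its $\Spin(16)$-invariant inner product. We have $\so(B)=\h\oplus\h^\perp$, where $\h^\perp\cong\Lambda^6\R^{16}$ is irreducible.

\begin{lemma}\label{l9}
The curvatures of $D$ on $E$, $T\Sigma$ and $H$ have no scalar parts. They are given by one $\so(16)$-valued $2$-form, which is $\Spin(16)$-invariant at every point.
\end{lemma}

\begin{proof}
Let $F_E,F_B,F_H$ be the scalar parts, and write the curvature of $T\Sigma$ as $R_0+F_B\,\mathrm{Id}$, with $R_0$ taking values in $\h$. Regard $R_0$ as a bilinear form on $\Lambda^2B=\so(B)$. The usual derivation of the pair symmetry from the first Bianchi identity shows that $R_0(\xi,\zeta)-R_0(\zeta,\xi)$ is a fixed nonzero multiple of $\<[F_B,\xi],\zeta\>$. The former vanishes for $\xi,\zeta\in\h^\perp$. So $F_B$ is orthogonal to $[\h^\perp,\h^\perp]$.

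The submodule $[\h^\perp,\h^\perp]$ contains $\h$, because $\h^\perp+[\h^\perp,\h^\perp]$ is an ideal of $\so(B)$. It is not equal to $\h$, because $\h$ is not a symmetric subalgebra of $\so(128)$. Hence it is all of $\so(B)$, and $F_B=0$.

Since $\Phi$ is parallel, $F_H=F_E+F_B$. Since $\mathrm{tr}\,R^V=0$, we have $16F_E+128F_H=0$. So $F_E=F_H=0$.

Now $R_0$ is an algebraic curvature tensor with values in $\h$. By the theorem of Simons \cite{Si}, if a compact connected linear group is irreducible and not transitive on the unit sphere, then every algebraic curvature tensor with values in its Lie algebra is invariant. This applies here, as $\dim\h=120<127$.
\end{proof}

By Lemma~\ref{l9} there are $D$-parallel $\Spin(16)$-invariant metrics on $E$, $T\Sigma$ and $H$ with $\|\Phi_xb\|=\|x\|\,\|b\|$. Let $\Phi^t$ be the adjoint of $\Phi$ with respect to these auxiliary metrics. The invariant elements of $\Lambda^2B^*\otimes\so(E)$ form a line, which is spanned by $\Phi^t\wedge\Phi$. So
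$$
R^E=c\,\Phi^t\wedge\Phi
$$
for a function $c$. The Bianchi identity gives $dc\wedge\Phi^t\wedge\Phi=0$. The off-diagonal entries of $\Phi^t\wedge\Phi$ are nondegenerate $2$-forms, so $c$ is constant.

By \eqref{str}, we have $(\Psi+c\,\Phi^t)\wedge\Phi=0$. For $\ell\in E^*$, define $\omega\in B^*\otimes H^*$ by
$$
\omega(b,h)=\ell\bigl(\Psi(b)h+c\,\Phi^t(b)h\bigr).
$$
Then $\omega(b,\Phi_xb')$ is symmetric in $b,b'$, which means that $\Phi_x\cdot\omega=0$. By Lemma~\ref{l2}, $\omega$ is an invariant $2$-form on $W$. As $W$ is irreducible and not self-dual, $\omega=0$. Thus $\Psi=-c\,\Phi^t$.

In particular, $\Psi$ is parallel, so the block of $R^V$ acting from $H$ to $E$ vanishes. The remaining block $R^H+\Phi\wedge\Psi$ is $c$ times a fixed invariant tensor. It is nonzero, so $c\ne0$, and by irreducibility the images of the operators $R^V(b,b')$ span our complement $H$. These images lie in $E^\perp$. Therefore $H=E^\perp$.

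It follows that the original metrics on $E$ and $H$ are $D$-parallel. The holonomy algebra $\so(16)$ acts irreducibly on both bundles, so these metrics are constant multiples of the auxiliary ones. Rescale the three auxiliary metrics so that those on $E$ and $H$ become the original ones and the identity $\|\Phi_xb\|=\|x\|\,\|b\|$ is kept. Since $\nabla$ is metric, $\Psi=-\Phi^t$, that is, $c=1$.

We have obtained a $\Spin(16)$-structure on $\Sigma$ with a torsion-free connection whose curvature is one fixed invariant tensor. Its structure equations have prescribed constant coefficients, so it is unique up to a local isomorphism. The bundles $E$ and $H$, their metrics and connections, and the forms $\Phi$ and $\Psi=-\Phi^t$ are all associated to this structure, and together they determine $(V,\nabla,E)$. This proves Proposition~\ref{p3}.

\begin{thebibliography}{99}

\bibitem{Ad}
J.F.Adams,
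Vector fields on spheres,
Ann. of Math. (2),
\textbf{75}(1962), 603 -- 632.

\bibitem{ALP}
J.F.Adams, P.D.Lax, R.S.Phillips,
On matrices whose real linear combinations are nonsingular,
Proc. Amer. Math. Soc.,
\textbf{16}(1965), 318 -- 322; correction, \textbf{17}(1966), 945 -- 947.

\bibitem{BGRV}
F.Baudoin, E.Grong, L.Rizzi, G.Vega-Molino,
H-type foliations,
arXiv:1812.02563.

\bibitem{CK}
S.S.Chern, N.H.Kuiper,
Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space,
Ann. of Math. (2),
\textbf{56}(1952), 422 -- 430.

\bibitem{De}
P.Deligne,
Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques,
Proc. Sympos. Pure Math.,
\textbf{33}, part 2 (1979), 247 -- 289.

\bibitem{Fe}
D.Ferus,
Totally geodesic foliations,
Math. Ann.,
\textbf{188}(1970), 313 -- 316.

\bibitem{FH}
W.Fulton, J.Harris,
Representation theory. A first course
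(1991), Springer-Verlag.

\bibitem{GG}
C.Gorodski, F.Guimar\~aes,
The $\kappa$-nullity of Riemannian manifolds and their splitting tensors,
arXiv:2204.04551.

\bibitem{Gr}
A.Gray,
Spaces of constancy of curvature operators,
Proc. Amer. Math. Soc.,
\textbf{17}(1966), 897 -- 902.

\bibitem{IKM}
G.Ishikawa, M.Kimura, R.Miyaoka,
Submanifolds with degenerate Gauss mappings in spheres,
Adv. Stud. Pure Math.,
\textbf{37}(2002), 115 -- 149.

\bibitem{Ma}
R.Maltz,
The nullity spaces of curvature-like tensors,
J. Differ. Geom.,
\textbf{7}(1972), 519 -- 523.

\bibitem{MM}
C.A.Mantica, L.G.Molinari,
The Jordan algebras of Riemann, Weyl and curvature compatible tensors,
Colloq. Math.,
\textbf{167}(2022).

\bibitem{MS}
A.Moroianu, U.Semmelmann,
Clifford structures on Riemannian manifolds,
Adv. Math.,
\textbf{228}(2011), 940 -- 967.

\bibitem{Ot}
T.\^Otsuki,
Isometric imbedding of Riemann manifolds in a Riemann manifold,
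J. Math. Soc. Japan,
\textbf{6}(1954), 221 -- 234.

\bibitem{Sa}
I.Satake,
Holomorphic imbeddings of symmetric domains into a Siegel space,
Amer. J. Math.,
\textbf{87}(1965), 425 -- 461.

\bibitem{Si}
J.Simons,
On the transitivity of holonomy systems,
Ann. of Math. (2),
\textbf{76}(1962), 213 -- 234.

\end{thebibliography}
\end{document}
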